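\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}_{p,\infty}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
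\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[Automorphism groups and endomorphism fields]{Automorphism groups and endomorphism fields of abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, Rémond used a theorem of Feit on finite linear groups to find the largest degree of the field of definition of the endomorphisms of a $g$-dimensional abelian variety. His bound fails in characteristic $p$. We determine, for every prime $p$ and every $g$, the largest order $M_p(g)$ of the automorphism group of a polarized abelian variety of dimension $g$ in characteristic $p$. We then show that $M_p(g)$ bounds the degree of the endomorphism field, and we find the largest such degree for every $p$ and every $g\geq 9$. It is $24^gg!$ for $p=2$, $12^gg!$ for $p=3$, $6^gg!$ for odd $p\equiv 2 \bmod 3$ and $6^{g-1}g!$ for $p\equiv 1\bmod 3$.
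\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\stepcounter{subsection}

\subsubsection{} Let $A$ be an abelian variety of dimension $g$ over a field $K$. We are interested in two finite groups. One is the automorphism group of $A$ equipped with a polarization. The other is the Galois group of the \emph{endomorphism field} $K_A/K$, the smallest extension over which all geometric endomorphisms of $A$ are defined. Minkowski's method bounds both orders in terms of $g$. For $[K_A:K]$ this was done by Silverberg \cite{Si92}, and Guralnick and Kedlaya \cite{GK17} computed the least common multiple of these degrees over number fields.

\medskip

Divisibility bounds do not tell how large a single group can be. In characteristic zero that question was settled by Rémond \cite{Re20}. He proved that the largest value of $[K_A:K]$ is $2\cdot 6^{g-1}g!$, to be multiplied by $2$, $5$ and $7/6$ when $g$ is $2$, $4$ and $6$. His work includes a proof of an unpublished theorem of Feit on the largest finite linear groups, for which see also \cite{GL06}.

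\medskip

In characteristic $p$ an abelian variety has no rational homology on which its endomorphisms act, and the supersingular ones carry groups that do not exist in characteristic zero. To our knowledge, optimal bounds were available only in small dimension. Elliptic curves are classical. Surfaces and threefolds over finite fields are treated by Hwang \cite{Hw18} and by Hwang, Im and Kim \cite{HIK20}. Ibukiyama, Karemaker and Yu \cite{IKY22} bound automorphism groups in small dimension and discuss the maximum to be expected in general. The following function gives the answer.

\begin{defin}\label{def:M}
Put $c_2=24$, $c_3=12$ and $c_p=6$ for $p\geq 5$. For $g\geq1$ let $M_p(g)=c_p^{\,g}\,g!$, unless another value is entered in the table below.
\[
\begin{array}{l|ccccc}
 & g=2 & g=3 & g=4 & g=6 & g=8\\ \hline
p=2 & 1920 & & & & \\
p=3 & 720 & 12096 & 2!\cdot 720^2 & 3!\cdot 720^3 & \\
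p=5 & 240 & 1440 & 155520 & 3!\cdot 240^3 & 4!\cdot 240^4\\
p\geq 7,\ p\equiv\pm2 \bmod 5 & 120 & & 155520 & 39191040 & \\
p\geq 7,\ p\equiv\pm1 \bmod 5 & 96 & & 155520 & 39191040 &
\end{array}
\]
\end{defin}

\subsubsection{} Our first result holds in every dimension and every positive characteristic.

\begin{theo}[Theorem~\ref{theo:aut}]\label{theo:autintro}
The largest order of the automorphism group of a polarized abelian variety of dimension $g$ in characteristic $p$ is $M_p(g)$. For $g\geq 9$, a variety which reaches this bound is geometrically isogenous to $E^g$, where $E$ is the elliptic curve with $j$-invariant $0$, and its group is $\Aut E\wr\Sym_g$.
\end{theo}

It follows that a principally polarized abelian variety of dimension $g$ over any field has at most $24^gg!$ automorphisms, and that this is sharp for all $g$ (Corollary~\ref{cor:principal}).

\medskip

Let $d_p(g)$ be the largest value of $[K_A:K]$, where $K$ runs over the fields of characteristic $p$ and $A$ over the abelian varieties of dimension $g$ over $K$.

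\begin{theo}[Theorem~\ref{theo:field}]\label{theo:fieldintro}
We have $d_p(g)\leq M_p(g)$ for all $p$ and $g$.
\begin{itemize}
\item[$(i)$] If $p\not\equiv 1\bmod 3$ then $d_p(g)=M_p(g)$, except possibly when $g=2$ and $p\geq 11$.
\item[$(ii)$] If $p\equiv 1\bmod 3$ and $g\geq 9$ then $d_p(g)=6^{g-1}g!$.
\end{itemize}
The values in $(i)$ and $(ii)$ are reached over global fields.
\end{theo}

For $g\geq 9$ the optimal bound is thus never the one of characteristic zero. It is exponentially larger for $p\leq 3$, three times larger for odd $p\equiv 2\bmod 3$, and half as large for $p\equiv 1\bmod 3$. In the dimensions $g\leq 8$ not covered by $(i)$ we prove only the upper bound.

\subsubsection{} Section~\ref{sec:groups} is group theory. We follow the method of Weisfeiler, Feit and Collins \cite{GL06,Co08}: reduce to primitive groups, then bound these through their generalized Fitting subgroup. The classification of finite simple groups enters in Lemma~\ref{lem:factors}, through the tables of Hiss and Malle. The section ends with a version of Rémond's bounds which is valid for simple algebras of arbitrary index.

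\medskip

Section~\ref{sec:aut} proves Theorem~\ref{theo:autintro}. The bounds of Collins for linear groups of degree $2g$ are of size $(2g+1)!$, which is far too large. We use in addition that the Tate module is symplectic with rational character, that an absolutely irreducible group has order divisible by $p$, and that the group acts on the $g$-dimensional Lie algebra.

\medskip

Section~\ref{sec:field} proves Theorem~\ref{theo:fieldintro}. The dependence on $p$ modulo $3$ has a simple origin. In characteristic zero, complex conjugation acts on the field of complex multiplication and accounts for the factor $2$ in Rémond's bound. In characteristic $p$ the Galois group fixes the center of the endomorphism algebra of an isotypic CM variety, so this factor is lost. On a supersingular variety the Frobenius restores it, and only two automorphisms act trivially on the endomorphisms, instead of six.

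\section{Finite linear groups}\label{sec:groups}

This section contains the estimates used in both theorems. Names of simple groups are those of \cite{Atlas}. For a group $X$ of units of a $\Q$-algebra, $\langle X\rangle$ is the $\Q$-subalgebra it spans. For a number field $F$, let $w(F)$ be the number of its roots of unity. We have $w(F)\leq 2[F:\Q]^2$, and $w(F)$ is at most $6$, $12$, $18$ when $[F:\Q]$ is at most $2$, $4$, $6$.

\subsection{Numerical inequalities}

\subsubsection{} Put $u(n)=6^nn!$. A multinomial coefficient with $k$ positive parts is at least $k!$, and it is at least $35\cdot k!$ if two of the parts are at least $4$. Hence
\begin{equation}\label{eq:multi}
k!\,u(d_1)\cdots u(d_k)\leq u(d_1+\dots+d_k),
\end{equation}
and the right side can be divided by $35$ if two of the $d_i$ are at least $4$.

We also put $P(n)=u(n)$, except that $P(2)=144$, $P(4)=155520$ and $P(6)=39191040$. Rémond's bound is $P(g)/3$. The function $P$ is increasing, and $P(n)\leq M_p(n)$ for $n\neq 2$.

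\begin{lem}\label{lem:numerical}
Let $M$ be $P$ or one of the $M_p$. For all $a,b,t\geq 1$ we have
\[
M(a)M(b)\leq M(a+b)\quad\text{and}\quad t!\,M(a)^t\leq M(at).
\]
The first inequality is strict if $a+b\geq 9$, and the second one is strict if $at\geq 9$ and $a,t\geq 2$. In these cases the right side can be divided by $6$, provided that $M\neq M_5$.
\end{lem}

\begin{proof}
Write $M(n)=\alpha(n)c^nn!$ with $c=M(1)$. We have $\alpha(n)=1$ outside the following table.
\[
\begin{array}{l|ccccc}
 & \alpha(2)&\alpha(3)&\alpha(4)&\alpha(6)&\alpha(8)\\ \hline
M_2 & 5/3&1&1&1&1\\
M_3 & 5/2&7/6&25/12&25/24&1\\
M_5 & 10/3&10/9&5&200/81&2000/1701\\
M_p\ (p\geq7),\ P & 4/3,\ 5/3\text{ or }2&1&5&7/6&1
\end{array}
\]
The inequalities become
\[
\alpha(a)\alpha(b)\leq\binom{a+b}{a}\alpha(a+b),\qquad \alpha(a)^t\leq R\,\alpha(at)\quad\text{with } R=\prod_{i=2}^t\binom{ia-1}{a-1}.
\]
The second is clear if $a=1$ or $t=1$. For $a+b\leq 8$ and $at\leq 8$ both are read from the table.

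Let $a\leq b$ and $a+b\geq 9$. Then $\alpha(a)\alpha(b)/\binom{a+b}{a}$ is at most $(6/5)/9$, $4/36$ or $(25/2)/84$, according as $a=1$, $a=2$ or $a\geq 3$. Let $at\geq 9$ and $t\geq 2$. Then $\alpha(a)^t/R$ is at most $\alpha(2)^5/945$, $(7/6)^3/10^2$, $5^3/35^2$ or $(5/2)^2/126$, according as $a=2$, $3$, $4$ or $a\geq 5$. All these numbers are less than $1/6$, except $(10/3)^5/945$, which is less than $1$.
\end{proof}

\subsection{The generalized Fitting subgroup}

\subsubsection{} We first consider the pieces from which a primitive linear group is built.

\begin{defin}
A \emph{factor} of degree $d$ is a pair $(S,\theta)$, where $\theta$ is a faithful irreducible character of degree $d$ of a finite group $S$, and $S$ is either quasisimple or the central product of an extraspecial $r$-group and a cyclic $r$-group, for a prime $r$. We write $a(S,\theta)$ for the number of automorphisms of $S$ which fix $\theta$.
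\end{defin}

If $S$ is an $r$-group then $d=r^j$ for some $j\geq1$. An automorphism which fixes $\theta$ is trivial on the center, so that
\begin{equation}\label{eq:extraspecial}
a(S,\theta)\ \text{ divides }\ r^{2j}\,|\Sp_{2j}(\F_r)|,\quad\text{and}\quad a(S,\theta)\leq d^{2j+3}.
\end{equation}
If $S$ is an extraspecial $2$-group, the symplectic group can be replaced by one of the two orthogonal groups of degree $2j$ over $\F_2$. These have orders $72$ and $120$ for $j=2$, and $40320$ and $51840$ for $j=3$.

\begin{lem}\label{lem:factors}
Let $(S,\theta)$ be a factor of degree $d$ and let $a=a(S,\theta)$.
\begin{itemize}
\item[$(i)$] Let $b(2),\dots,b(6)$ be $24$, $216$, $11520$, $25920$, $604800$. If $d\leq 6$ then $a\leq b(d)$, unless the factor is one of the following, which we call \emph{exceptional}.
\[
\begin{array}{c|cccc}
S&\SL_2(5)&3.A_6&\Sp_4(3)&6.U_4(3)\\ \hline
d&2&3&4&6\\
a&60&360&25920&6531840\\
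\Q(\theta)&\Q(\sqrt5)&\Q(\sqrt5,\sqrt{-3})&\Q(\sqrt{-3})&\Q(\sqrt{-3})
\end{array}
\]
The other quasisimple factors with $d\leq 3$ are $A_5$ and $L_2(7)$, with $d=3$ and character fields $\Q(\sqrt5)$ and $\Q(\sqrt{-7})$.
\item[$(ii)$] We have $a\leq u(d)/48$ if $d\geq 7$, and $a\leq u(d)/288$ if $d\geq 9$.
\item[$(iii)$] If $\theta$ is rational valued, then $S$ is an extraspecial $2$-group or is quasisimple. In the second case $d\geq 4$, with $a\leq 720$ if $d\leq 5$ and $a\leq 51840$ if $d=6$.
\item[$(iv)$] If $S$ is quasisimple and $\theta$ is rational valued and symplectic, then $a\leq u(d/2)/12$ except in the following cases.
\[
\begin{array}{c|ccccc}
S&\SL_2(5)&\SL_2(9)&U_3(3)&U_5(2)&2.G_2(4)\\ \hline
d&4,\ 6&4&6&10&12\\
a&120&720&12096&27371520&503193600
\end{array}
\]
\end{itemize}
In all cases $a\leq u(d)$.
\end{lem}

\begin{proof}
For $r$-groups the bounds follow from \eqref{eq:extraspecial}, and a rational valued $\theta$ forces the center to have order $2$. Let $S$ be quasisimple, with simple quotient $\overline S$. Then $a\leq|\Aut\overline S|$.

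\medskip

For $d\leq 250$, all pairs $(S,\theta)$ are listed in \cite{HM01}, with their character fields and Frobenius--Schur indicators. The statement is read from that list and from \cite{Atlas}. Most of the list can be dealt with at once, as follows. When $\overline S$ is not alternating and $d$ is at most $7$, $11$, $22$, $32$ or $250$, the order of $\Aut\overline S$ is less than
\[
2.7\cdot10^7,\quad 1.1\cdot 10^9,\quad 9\cdot 10^{11},\quad 4.2\cdot10^{18},\quad 2\cdot 10^{26}
\]
respectively. The largest cases are $U_4(3)$, $O_8^+(2)$, $Suz$, $Co_1$ and $S_{10}(3)$. This gives $(ii)$, and it gives $(iv)$ for $d\geq 20$, $d\neq 24$. In degree $24$ only $2.Co_1$ is too large, and its character is orthogonal. The entries to be inspected one by one are thus those with $d\leq 18$.

\medskip

Let $\overline S=A_m$, with $d\geq 7$ arbitrary. Then $m\leq d+1$, so $a\leq (d+1)!$, which gives $(ii)$. No irreducible character of $A_m$ is symplectic. In $(iv)$ the character $\theta$ is therefore a spin character, and $m\leq 2\log_2d+3$. This gives $(iv)$ for $d\geq 16$.

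\medskip

Finally let $d>250$ and suppose that $\overline S$ is not alternating. If it is of Lie type, let $l$ be the rank of the algebraic group and $q$ the usual parameter, so that $|\overline S|\leq q^{4l^2}$. Apart from a few small groups we have $q\geq 2$ and, by \cite{LS74}, $q^l\leq 2d+1$. As $\overline S$ is generated by two elements, we get
\[
\log_2 a\leq 2\log_2|\overline S|\leq 8\bigl(\log_2(2d+1)\bigr)^2\leq\log_2\bigl(\lfloor d/2\rfloor!\bigr).
\]
The small groups just excluded and the sporadic groups have $a<2^{200}$, so they also satisfy $a\leq\lfloor d/2\rfloor!$. This implies $(ii)$ and $(iv)$.
\end{proof}

\subsubsection{} We now put the factors together. The argument is the usual one for primitive groups, as in \cite{Co08}.

\begin{prop}\label{prop:fitting}
Let $H$ be a finite group with cyclic center $C$, and suppose that every characteristic abelian subgroup of $H$ lies in $C$. Let $N$ be the generalized Fitting subgroup of $H$, let $\theta$ be a faithful irreducible character of $N$ of degree $n$, and let $J$ be the index of $C$ in the stabilizer of $\theta$ in $H$.
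\begin{itemize}
\item[$(i)$] The group $N$ is the central product of $C$ and of factors $(S_i,\theta_i)$, $1\leq i\leq k$, at most one of which is an $r$-group for each prime $r$. The restriction of $\theta$ to $S_i$ is a multiple of $\theta_i$, and $n$ is the product of the degrees $d_i$ of the $\theta_i$.
\item[$(ii)$] We have $J\leq k!\prod a(S_i,\theta_i)$. If the $d_i$ are distinct then $J$ divides $\prod a(S_i,\theta_i)$.
\item[$(iii)$] If $n=1$ then $J=1$. If $2\leq n\leq 6$ then $J\leq b(n)$, unless $k=1$ and the factor is exceptional. We have $J\leq u(n)/48$ for $n\geq 7$ and $J\leq u(n)/288$ for $n\geq 9$. In all cases $J\leq u(n)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $O$ be the largest normal $r$-subgroup of $H$. Its characteristic abelian subgroups are cyclic and central. By a theorem of P.~Hall \cite[23.9]{As00}, $O$ is the central product of a group which is trivial or extraspecial and of a group which is cyclic, or else dihedral, semidihedral or quaternion of order at least $16$. In the last three cases the Frattini subgroup of $O$ is cyclic and not central, so they do not occur. Thus $O$ lies in $C$ or has the form required of a factor. We take for the $S_i$ the nonabelian groups $O$ and the components of $H$. This proves $(i)$.

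The centralizer of $N$ in $H$ is the center of $N$ by \cite[31.13]{As00}, and this center is $C$. So the stabilizer of $\theta$ acts faithfully modulo $C$ on the product of the $S_i$. It permutes the pairs $(S_i,\theta_i)$, which gives $(ii)$.

For $k\leq 1$, part $(iii)$ follows from Lemma~\ref{lem:factors}. Let $k\geq 2$. If $n=4$ then $J\leq 2\cdot 60^2$, and if $n=6$ then $J\leq 60\cdot 360$. Otherwise $n\geq 8$ and $\sum d_i\leq n-2$, so \eqref{eq:multi} gives $J\leq u(n-2)\leq u(n)/288$.
\end{proof}

\subsection{Finite groups of inner automorphisms of simple algebras}

\subsubsection{} The rest of this section is used only for endomorphism fields. We begin with the commutative case.

\begin{lem}\label{lem:radical}
Let $F/Z$ be an extension of number fields of degree $r$, and let $C\subset F^{\times}$ be a subgroup containing $Z^{\times}$ with finite index. Then $[C:Z^{\times}]\leq r\,w(F)/w(Z)$.
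\end{lem}

\begin{proof}
Let $\mu$ be the group of roots of unity of $F$, and put $Z_1=Z(\mu)$ and $\Delta=\Gal(Z_1/Z)$. Since $Z_1$ contains all roots of unity of $F$, Kneser's theorem \cite{Kn75} gives
\[
[CZ_1^{\times}:Z_1^{\times}]=[Z_1(C):Z_1]\leq r/|\Delta|.
\]
Sending $c$ to $\sigma\mapsto\sigma(c)/c$ embeds $(C\cap Z_1^{\times})/Z^{\times}$ in the group of $1$-cocycles of $\Delta$ with values in $\mu$. That group has order $|H^1(\Delta,\mu)|\,w(F)/w(Z)$. It remains to see that $|H^1(\Delta,\mu)|\leq|\Delta|$ when $\Delta$ is abelian and $\mu$ is cyclic. If $\Delta$ has prime order, $H^1(\Delta,\mu)$ is a subquotient of $\mu$ killed by this prime. The general case follows by induction from the inflation-restriction sequence.
\end{proof}

\begin{prop}\label{prop:projective}
Let $B$ be a central simple algebra of degree $n$ over a number field $Z$ of degree $f$, and let $\Gamma$ be a finite subgroup of $B^{\times}/Z^{\times}$.
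\begin{itemize}
\item[$(i)$] We have $f\,|\Gamma|\leq P(nf)/6$.
\item[$(ii)$] If $Z$ is totally imaginary then $|\Gamma|\leq P(nf/2)/6$.
\end{itemize}
\end{prop}

\begin{proof}
Put $w^*=\max(6,w(Z))$. Let $(\kappa,\lambda)$ be $(fw^*,f)$ in case $(i)$ and $(w^*,f/2)$ in case $(ii)$. We prove by induction on $n$ the stronger inequality
\[
\kappa\,|\Gamma|\leq P(\lambda n).
\]
Let $\GG\subset B^{\times}$ be the inverse image of $\Gamma$. If $X$ is a subgroup of $\GG$ containing $Z^{\times}$, then $\langle X\rangle$ is a quotient of a twisted group algebra of the finite group $X/Z^{\times}$, so it is semisimple.

\medskip

Suppose that $\langle X\rangle$ is not simple for some such $X$ which is normal. Then $\GG$ permutes its primitive central idempotents $e_1,\dots,e_t$. If the action is not transitive, we replace them by two invariant sums. The algebras $e_iBe_i$ are central simple over $Z$, and their degrees add up to $n$. Let $\Gamma^0\subset\Gamma$ be the subgroup fixing every $e_i$, and $\Gamma_i$ its image in $(e_iBe_i)^{\times}/Z^{\times}$. The kernel of $\Gamma^0\to\prod\Gamma_i$ is a finite subgroup of $(Z^{\times})^t/Z^{\times}$, so its order is at most $w(Z)^{t-1}\leq\kappa^{t-1}$. Hence
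\[
\kappa\,|\Gamma|\leq[\Gamma:\Gamma^0]\prod_{i}\kappa\,|\Gamma_i|.
\]
Either the index is $1$, or it is at most $t!$ and the degrees are equal. We conclude by induction and Lemma~\ref{lem:numerical}.

\medskip

We now suppose that all these algebras are simple. Let $C$ be a maximal abelian normal subgroup of $\GG$. Then $Z'=\langle C\rangle$ is a field and $\GG\cap Z'^{\times}=C$. Let $B'$ be the centralizer of $Z'$ in $B$, let $\mathcal H=\GG\cap B'$, and identify $B'\otimes_{Z'}\Qb$ with a matrix algebra. The elements of determinant $1$ of $\Qb^{\times}\mathcal H$ form a finite group $H$. If $\mu$ is its subgroup of scalars, then $H/\mu=\mathcal H/C$. A subgroup of $H$ containing $\mu$ has the same $\Qb$-span as the corresponding subgroup of $\mathcal H$.

Conjugation by an element of $\GG$ is a semilinear automorphism of $B'$. It extends to a semilinear automorphism of $B'\otimes_{Z'}\Qb$, which preserves $H$ and $\mu$. So if $X$ is characteristic in $H$, then $X\mu$ corresponds to a normal subgroup of $\GG$. If $X$ is moreover abelian, the maximality of $C$ gives $X\subset\mu$. Thus $H$ satisfies the hypotheses of Proposition~\ref{prop:fitting}.

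Let $N$ be the generalized Fitting subgroup of $H$ and $\mathcal N$ the corresponding normal subgroup of $\GG$. Let $F$ be the center of the simple algebra $\langle\mathcal N\rangle$ and $d$ its degree, and put $r=[F:Z]$. We have $rd\leq n$ and, by maximality again, $\GG\cap F^{\times}=C$. A $Z'$-embedding of $F$ in $\Qb$ gives an injection $\langle\mathcal N\rangle\to\mathrm M_d(\Qb)$, hence an irreducible character $\theta$ of $N$ of degree $d$. It is faithful, because an element of $\mathcal N$ with scalar image lies in $F$, hence in $C$. The centralizer of $F$ in $\GG$ has index at most $r$, lies in $\mathcal H$ and fixes $\theta$. With $J$ as in Proposition~\ref{prop:fitting}, we get $|\Gamma|\leq r\,[C:Z^{\times}]\,J$. Put $L=\lambda r$. Since $\kappa\leq3\lambda\,w(Z)$, Lemma~\ref{lem:radical} gives
\[
\kappa\,|\Gamma|\leq 3L^2\,w(F)\,J,\qquad [F:\Q]\leq 2L,\qquad Ld\leq\lambda n.
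\]

Let $L\geq 2$. The number $3L^2w(F)$ is at most $144$ if $L=2$, at most $486$ if $L=3$, and at most $24L^4$ in general. It is therefore at most $P(L)$ and at most $2u(L)$. This settles the case $d=1$. For $d\geq 2$ we use $2u(L)u(d)\leq u(L+d)\leq P(Ld)$.

Let $L=1$. Then $F=Z$ is $\Q$ or an imaginary quadratic field, $\kappa=6$ and $|\Gamma|\leq J$. Proposition~\ref{prop:fitting} gives $6J\leq P(d)$, unless the only factor is $\SL_2(5)$ with $d=2$ or $3.A_6$ with $d=3$. Such a factor is perfect, so it lies in $\mathcal N$ and its character takes values in $F$. This is impossible, as $\sqrt5\notin F$.
\end{proof}

\section{Finite groups acting on abelian varieties}\label{sec:aut}

In this section abelian varieties are defined over an algebraically closed field of characteristic $p$. We write $\End^0A=\End A\otimes\Q$, and $\HH$ for the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. We first collect the constraints on a finite subgroup of $(\End^0A)^{\times}$ and construct the extremal groups. We then prove the upper bound.

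\subsection{Constraints and constructions}

\subsubsection{} Let $A$ have dimension $g$. We fix a prime $\ell\neq p$ and let $V$ be the rational $\ell$-adic Tate module of $A$. Recall from \cite{Mu70} that $\End^0A\otimes\Q_\ell$ acts faithfully on $V$, and that the trace of an element of $\End^0A$ is rational and independent of $\ell$.

\begin{lem}\label{lem:constraints}
Let $G$ be a finite subgroup of $(\End^0A)^{\times}$.
\begin{itemize}
\item[$(i)$] After an isogeny, $G$ acts on $A$ by automorphisms and preserves a polarization. In particular $V$ is a symplectic representation of $G$.
\item[$(ii)$] The kernel of the resulting action on $\Lie A$ is a $p$-group.
\item[$(iii)$] If $G$ acts absolutely irreducibly on $V$, then $p$ divides $|G|$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $m\geq1$ with $mG\subset\End A$. The image of the map $(m\gamma)_{\gamma\in G}\colon A\to A^{|G|}$ is isogenous to $A$, and $G$ acts on it by permuting coordinates. The sum of the translates of a polarization is invariant. This proves $(i)$. The fixed scheme of an automorphism of order prime to $p$ is smooth, so such an automorphism is trivial if it is trivial on $\Lie A$. This proves $(ii)$.

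In $(iii)$ the algebra $\langle G\rangle$ is central simple of degree $2g$ over $\Q$. The Tate modules split it at every prime other than $p$. It is ramified at $\infty$, because the character of $V$ is symplectic. By the reciprocity law it is ramified at $p$. But a simple factor of $\Q[G]$ is unramified at the primes which do not divide $|G|$.
\end{proof}

We will combine $(ii)$ with the following bounds from \cite{LS74}. A nontrivial projective representation of
\begin{equation}\label{eq:LS}
\begin{aligned}
&L_2(9),\ S_4(3),\ U_3(3),\ U_4(3)&&\text{has degree at least } 3,\ 4,\ 6,\ 6&&\text{in characteristic}\neq 3,\\
&U_5(2),\ G_2(4)&&\text{has degree at least } 10,\ 12&&\text{in characteristic}\neq 2.
\end{aligned}
\end{equation}

The next lemma explains the congruence in Definition~\ref{def:M}. Actions of the binary icosahedral group on abelian surfaces appear in \cite{Ka87}, and the criterion below is a special case of one proved by Philip \cite[Section~2.2]{Ph25} for totally definite quaternion algebras. We give a direct argument.

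\begin{lem}\label{lem:icosian}
Let $Q$ be the quaternion algebra over $\Q(\sqrt5)$ spanned by $\SL_2(5)$ in degree $2$. It embeds in the endomorphism algebra of an abelian surface in characteristic $p$ if and only if $p\not\equiv\pm1\bmod5$.
\end{lem}

\begin{proof}
The algebra $Q$ is ramified exactly at the two real places. If $p$ does not split in $\Q(\sqrt5)$, then $Q\simeq\Q(\sqrt5)\otimes\HH$. This embeds in $\mathrm M_2(\HH)$, the endomorphism algebra of a supersingular surface.

Suppose that $p$ splits and that $Q\subset\End^0A$. Since $Q\otimes\Q_p\simeq\mathrm M_2(\Q_p)^2$, the $p$-divisible group of $A$ is isogenous to a product of four groups of height $1$. So $A$ is ordinary, and $Q$ acts on its canonical lift. A division algebra of dimension $8$ then acts on a rational homology group of dimension $4$, which is absurd.
\end{proof}

\subsubsection{} We turn to the extremal groups. For use in Section~\ref{sec:field} we keep track of one more property.

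\begin{defin}\label{def:stable}
A finite subgroup of $\GL_g(\HH)$ is \emph{Frobenius stable} if it is normalized by an element $x\in\GL_g(\HH)$ such that $x^2/p$ has finite order.
\end{defin}

\begin{prop}\label{prop:examples}
For all $p$ and $g$ there is an abelian variety $A$ of dimension $g$ over $\overline{\F}_p$ such that $(\End^0A)^{\times}$ has a finite subgroup of order at least $M_p(g)$. If $p\not\equiv1\bmod3$, and $g\neq2$ or $p\leq 5$, we can take a Frobenius stable subgroup of $\GL_g(\HH)$.
\end{prop}

\begin{proof}
Let $E$ be the curve over $\F_p$ given by $y^2+y=x^3$ if $p=2$, by $y^2=x^3-x$ if $p=3$, and by $y^2=x^3+1$ otherwise. It has $j$-invariant $0$ and $c_p$ geometric automorphisms. If $p\not\equiv1\bmod 3$ it is supersingular, and its Frobenius $\pi$ satisfies $\pi^2=-p$ and normalizes $\Aut E$. Direct products and wreath products preserve Frobenius stability, as one sees with a block diagonal $x$. The group $\Aut E\wr\Sym_g$ therefore settles the cases where $M_p(g)=c_p^{\,g}g!$.

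\medskip

The reflection groups $G_8$, $G_{32}$ and $G_{34}$ of Shephard and Todd \cite{ST54} have orders $96$, $155520$ and $39191040$. They lie in $\GL_2(\Q(i))$, $\GL_4(\Q(\sqrt{-3}))$ and $\GL_6(\Q(\sqrt{-3}))$, so they act up to isogeny on powers of elliptic curves in every characteristic. In their usual coordinates the last two are stable under complex conjugation. For $p\geq5$ with $p\equiv2\bmod3$, the element $\pi$ induces complex conjugation on $\Q(\sqrt{-3})\subset\End^0E$, so these two groups are Frobenius stable. The value $120$ comes from Lemma~\ref{lem:icosian}.

\medskip

For $p=3$ we use the Jacobian of the Fermat quartic, which is the Hermitian curve. It is supersingular and carries the group $\{\pm1\}\times U_3(3)$, of order $12096$. Its Frobenius over $\F_3$ normalizes this group and has square $-3$.

\medskip

For $g=2$ and $p\leq 5$ we use the non-principal genus of positive definite binary hermitian lattices over a maximal order of $\HH$. By \cite{HI81} its mass is
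\[
\sum_{\Lambda}\frac1{|\Aut\Lambda|}=\frac{p^2-1}{5760},
\]
and for $p\leq5$ it has a single similitude class. Hence $|\Aut\Lambda|$ is $1920$, $720$, $240$ for $p=2,3,5$. Let $\mathfrak p$ be the two-sided prime ideal above $p$. The lattice $\Lambda\mathfrak p$ is locally similar to $\Lambda$ and has the same automorphisms. So $\Lambda\mathfrak p=x\Lambda$ for a similitude $x$, necessarily of multiplier $p$. Then $x$ normalizes $\Aut\Lambda$, and $x^2/p\in\Aut\Lambda$.

\medskip

The remaining entries of Definition~\ref{def:M} are $1440=6\cdot240$ and numbers of the form $t!\,M_p(2)^t$. They are reached by a direct product and by wreath products.
\end{proof}

\subsection{The upper bound}

\subsubsection{}\label{par:setup} We call a finite subgroup $G$ of $(\End^0A)^{\times}$ \emph{primitive} if each of its normal subgroups spans a simple algebra. Let $G$ be primitive, and let $C$ be a maximal abelian normal subgroup. It spans a field, so it is cyclic. By maximality, the centralizer $H$ of $C$ has center $C$ and satisfies the hypotheses of Proposition~\ref{prop:fitting}.

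Let $N$ be the generalized Fitting subgroup of $H$. It is normal in $G$, so $\langle N\rangle$ is simple. Let $F$ be its center, $n$ its degree over $F$, and $f=[F:\Q]$. Since traces are rational, the character of $N$ on $V$ is $m$ times the sum of the $f$ Galois conjugates of a faithful irreducible character $\theta$, for some $m\geq1$. This character has degree $n$, and $\Q(\theta)\simeq F$. Its stabilizer in $G$ is the centralizer $G_F$ of $F$, which lies in $H$. With $e=[G:G_F]$ and $J$ as in Proposition~\ref{prop:fitting}, we have
\begin{equation}\label{eq:order}
|G|=e\,|C|\,J,\qquad e\mid f,\qquad |C|\text{ divides } w(F),\qquad 2g=mfn.
\end{equation}

\begin{prop}\label{prop:primitive}
If $G$ is primitive then $|G|\leq M_p(g)$. If moreover $g\geq 9$ then $|G|\leq M_p(g)/6$.
\end{prop}

\begin{proof}
We may suppose that $G$ acts on $A$. An elliptic curve has at most $c_p$ automorphisms, so let $g\geq 2$. If $n=1$ then $|G|\leq f\,w(F)$ with $f\leq2g$. This is at most $48$ for $g=2$, and at most $16g^3\leq u(g)/g$ for $g\geq3$. We now let $n\geq2$ and argue according to the value of $h=mf$.

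\medskip

\emph{The case $h\geq3$.} We have $f\,w(F)\leq6\cdot18^{h-3}$, since the left side is at most $6$ for $h=3$, at most $48$ for $h=4$, and at most $2h^3$ in general. We also have $g-n\geq h-2$, so that $u(g)/u(n)\geq 6g\cdot18^{h-3}$. As $J\leq u(n)$, we get $|G|\leq u(g)/g$.

\medskip

\emph{The case $h=2$.} Here $g=n$, $e\leq 2$ and $|C|\leq6$. The bound $|G|\leq12J$ is enough when $n=5$ or $n\geq7$. For the other values of $n$, note that if $e=2$ then $V$ has two distinct constituents under $N$, and $G$ exchanges them. In that case $G$ is absolutely irreducible, and $p$ divides $|G|$ by Lemma~\ref{lem:constraints}.

\smallskip

Let $n=4$ or $6$. Since $12\,b(n)\leq P(n)$, we may suppose that there is a single factor $S$ and that it is exceptional. Then $F=\Q(\sqrt{-3})$ and $6J\leq P(n)$. So we are done unless $e=2$ and $|C|=6$. We are also done if $p\leq3$, as then $2P(n)\leq M_p(n)$. Suppose that $p\geq5$, $e=2$ and $|C|=6$. An element $z\in C$ of order $3$ satisfies $z^2+z+1=0$ and is inverted by an element of $G$. Its two eigenspaces on $\Lie A$ thus have dimension $n/2$. They are stable under $S$, which acts nontrivially on one of them by Lemma~\ref{lem:constraints}. This contradicts \eqref{eq:LS}.

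\smallskip

Let $n=3$. The factor is not $3.A_6$, because $f\leq2$. So $|G|\leq1296\,e$, which is enough if $e=1$ or $p\leq3$. Otherwise $p\geq5$ divides $J$. By \eqref{eq:extraspecial} the factor is not a $3$-group, so it is $A_5$ or $L_2(7)$. Then $w(F)=2$ and $|G|\leq4\cdot216<1296$.

\smallskip

Let $n=2$. If the factor is $\SL_2(5)$, then $F=\Q(\sqrt5)$ and $|G|=120\,e$. Lemma~\ref{lem:icosian} gives $p\not\equiv\pm1\bmod5$, and $e=2$ forces $p\leq5$. So $|G|\leq M_p(2)$. Otherwise the factor is a $2$-group and $J$ divides $24$. We claim that $|C|\,J\leq96$. If not, then $|C|=6$ and $J=24$, so the factor is the quaternion group, $G_F/C\simeq\Sym_4$ and $F=\Q(\sqrt{-3})$. The centralizer of $F$ in $\End^0A$ has dimension at most $8$, so it is the quaternion algebra $\langle N\rangle$. An element $y\in G_F$ of order $4$ modulo $C$ satisfies $\operatorname{Trd}(y)^2=2\operatorname{Nrd}(y)$ in this algebra. This is impossible, since $\operatorname{Nrd}(y)$ is a root of unity and $2$ is inert in $F$. The claim follows, and $|G|\leq96\,e$. If $e=2$ then $p\leq3$, and $192\leq M_p(2)$.

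\medskip

\emph{The case $h=1$.} Here $n=2g$, the group $N$ is absolutely irreducible, and $\theta$ is rational valued and symplectic. We have $|G|\leq2J$. All the $\theta_i$ are rational valued. By Lemma~\ref{lem:factors}~$(iii)$, every factor is quasisimple of degree at least $4$, except for at most one extraspecial $2$-group.

\smallskip

Suppose that two of the $d_i$ are at least $4$. Then $\sum d_i\leq n/2=g$, and \eqref{eq:multi} gives $|G|\leq2u(g)/35$.

\smallskip

Suppose that $k=2$ and $d_1=2$. Then $S_2$ is quasisimple of degree $g\geq4$, and $|G|\leq48\,a(S_2,\theta_2)$. By Lemma~\ref{lem:factors} this is at most $34560$ for $g=4,5$, at most $2488320$ for $g=6$, at most $u(g)$ for $g=7,8$, and at most $u(g)/6$ for $g\geq9$.

\smallskip

Suppose that $k=1$ and that $S_1$ is a $2$-group, with $n=2^j$. Then $N$ is a $2$-group, so $p=2$ by Lemma~\ref{lem:constraints}. If $j\geq4$ then $|G|\leq2n^{2j+3}\leq M_2(g)/6$. If $j=3$ then $|G|\leq2\cdot64\cdot51840<M_2(4)$. If $j=2$ then $|G|$ divides $2^8\cdot15$ or $2^8\cdot9$. Now $G$ lies in $\Sp_4(\Q_3)$, and it fixes a lattice $\Lambda$ with $3\Lambda^{\vee}\subset\Lambda\subset\Lambda^{\vee}$. The action on $\Lambda/3\Lambda^{\vee}\oplus\Lambda^{\vee}/\Lambda$ embeds a Sylow $2$-subgroup of $G$ in $\Sp_4(\F_3)$. So $2^8$ does not divide $|G|$, and $|G|\leq1920$.

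\smallskip

Suppose finally that $k=1$ and that $S=S_1$ is quasisimple. Then $|G|\leq u(g)/6$, outside the cases listed in Lemma~\ref{lem:factors}~$(iv)$, all of which have $g\leq6$. For $\SL_2(5)$ we have $|G|\leq240$, and $p\leq5$ by Lemma~\ref{lem:constraints}. In the other cases we apply \eqref{eq:LS} to the action of $S$ on $\Lie A$. For $U_5(2)$ and $2.G_2(4)$ it gives $p=2$, and then $2\,a(S,\theta)<M_2(g)$. For $\SL_2(9)$ and $U_3(3)$ it gives $p=3$. In these two cases an extension of $\theta$ to $S.2$ takes a value of absolute value $\sqrt3$ on the outer coset \cite{Atlas}. If $G$ induced an outer automorphism of $S$, then by Schur's lemma the character of $V$ would also take a value of absolute value $\sqrt3$. As this character is rational, we get $G\subset\{\pm1\}S$. So $|G|\leq720$ in the first case and $|G|\leq12096$ in the second.
\end{proof}

\subsubsection{} An induction on the dimension now gives the first main result.

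\begin{theo}\label{theo:aut}
Let $A$ be an abelian variety of dimension $g$ and $G$ a finite subgroup of $(\End^0A)^{\times}$. Let $E$ be the elliptic curve with $j$-invariant $0$.
\begin{itemize}
\item[$(i)$] We have $|G|\leq M_p(g)$, and some polarized abelian variety of dimension $g$ over $\overline{\F}_p$ has exactly $M_p(g)$ automorphisms.
\item[$(ii)$] If $g\geq9$ and $|G|=M_p(g)$, then $A$ is isogenous to $E^g$ and $G\simeq\Aut E\wr\Sym_g$.
\item[$(iii)$] If $g\geq9$, $p\geq7$ and $|G|>M_p(g)/6$, then $A$ is isogenous to $E^g$.
\end{itemize}
\end{theo}

\begin{proof}
For primitive groups the bound is Proposition~\ref{prop:primitive}. Otherwise $G$ permutes the primitive central idempotents $e_1,\dots,e_t$, with $t\geq2$, of the span of a normal subgroup. The variety $A$ is isogenous to the product of the $e_iA$. If the action is not transitive, $G$ embeds in the product of two groups acting in dimensions $a$ and $b$ with $a+b=g$. By induction $|G|\leq M_p(a)M_p(b)$. If it is transitive, $G$ embeds in $G_1\wr\Sym_t$, where $G_1$ is the group induced on $e_1A$ by the stabilizer of $e_1$. Then $|G|\leq t!\,M_p(g/t)^t$. Lemma~\ref{lem:numerical} gives the bound in both cases. It is reached by Proposition~\ref{prop:examples} and Lemma~\ref{lem:constraints}~$(i)$.

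\medskip

Under the hypotheses of $(ii)$ or $(iii)$, Proposition~\ref{prop:primitive} and Lemma~\ref{lem:numerical} leave only the transitive case with $t=g$. So $A$ is isogenous to the $g$-th power of an elliptic curve on which $G_1$ acts. In $(ii)$ we must have $|G_1|=c_p$ and $G=G_1\wr\Sym_g$. In $(iii)$ we must have $|G_1|=6$, because $4^g\leq6^{g-1}$. An elliptic curve with $c_p$ automorphisms has $j$-invariant $0$.
\end{proof}

\begin{cor}\label{cor:principal}
A principally polarized abelian variety of dimension $g$ over any field has at most $24^gg!$ automorphisms. For every $g$ this bound is reached in characteristic $2$.
\end{cor}

\begin{proof}
By specialization we may suppose that the field has characteristic $p>0$. We have $M_p(g)\leq24^gg!$ unless $p=g=2$. In that case the surface is geometrically a polarized product of elliptic curves, with at most $2\cdot24^2$ automorphisms, or the Jacobian of a smooth curve, with at most $160$ automorphisms by \cite{Ig60}. The product polarization on $E^g$ reaches the bound.
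\end{proof}

\section{The degree of the endomorphism field}\label{sec:field}

Let $A$ be an abelian variety of dimension $g$ over a field $K$ of characteristic $p$. The group $\Gal(K_A/K)$ is the image of the absolute Galois group of $K$ in the automorphism group of $\End^0A_{\overline K}$. We bound it on each isotypic component of $A_{\overline K}$, and then reach the bounds by twisting.

\subsection{Isotypic varieties}

\subsubsection{} The supersingular varieties are governed by Section~\ref{sec:aut}.

\begin{lem}\label{lem:supersingular}
If $A$ is supersingular, there is a finite subgroup $G$ of $(\End^0A_{\overline K})^{\times}$ with $[K_A:K]\leq|G|$.
\end{lem}

\begin{proof}
Let $D=\End^0A_{\overline K}\simeq\mathrm M_g(\HH)$, and let $\dagger$ be the Rosati involution of a polarization defined over $K$. An element $\sigma$ of the absolute Galois group acts on $D$ as conjugation by some $x_\sigma\in D^{\times}$. For $\ell\neq p$ the algebra $D\otimes\Q_\ell$ is the full endomorphism algebra of the rational Tate module. So $\sigma$ acts on this module as $c\,x_\sigma$ for some $c\in\Q_\ell^{\times}$. It multiplies the Weil pairing by an $\ell$-adic unit. Hence $x_\sigma^{\dagger}x_\sigma$ is a positive rational number whose valuation is even at every $\ell\neq p$.

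The class of this number modulo squares is $1$ or $p$. It defines a character of $\Gal(K_A/K)$ whose kernel $\Gamma^1$ has index at most $2$. Let $G$ be the group of those $x\in D^{\times}$ with $x^{\dagger}x=1$ which act on $D$ as an element of $\Gamma^1$. Then $|G|=2\,|\Gamma^1|\geq[K_A:K]$.
\end{proof}

\subsubsection{} All other isotypic varieties satisfy half of the bound of characteristic zero.

\begin{lem}\label{lem:notsupersingular}
If $A_{\overline K}$ is isotypic and not supersingular, then $[K_A:K]\leq P(g)/6$.
\end{lem}

\begin{proof}
The algebra $D=\End^0A_{\overline K}$ is simple. Let $Z$ be its center, $f=[Z:\Q]$, and $n$ the degree of $D$ over $Z$. The integer $nf$ divides $2g$. The subgroup $\Gamma$ of $\Gal(K_A/K)$ which fixes $Z$ has index at most $f$, and it embeds in $D^{\times}/Z^{\times}$ by the Skolem--Noether theorem. If $nf\leq g$, we conclude by Proposition~\ref{prop:projective}~$(i)$.

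\medskip

Otherwise $nf=2g$, so $A_{\overline K}$ has complex multiplication. By a theorem of Grothendieck \cite{Oo73}, it is isogenous to a variety defined over a finite field $\F_q$. Take $q$ such that all endomorphisms of that variety are defined over $\F_q$, and let $\varpi$ be its Frobenius. By \cite{Ta71} we have $Z=\Q(\varpi^i)$ for all $i\geq1$. This field is totally imaginary, because $A$ is not supersingular.

For a place $v$ of $Z$ above $p$, the $v$-part of the $p$-divisible group of $A_{\overline K}$ is isoclinic of slope $v(\varpi)/v(q)$. Slopes do not change under an automorphism of the base field. So if $\tau$ is the automorphism of $Z$ induced by a Galois element, then $\tau(\varpi)/\varpi$ is a unit above $p$. It is also a unit at the other finite places, and it has absolute value $1$ at the infinite ones. It is therefore a root of unity. Thus $\tau$ fixes a power of $\varpi$, and $\tau=1$. We get $\Gamma=\Gal(K_A/K)$, and Proposition~\ref{prop:projective}~$(ii)$ applies.
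\end{proof}

\subsection{Twists and the optimal bound}

\subsubsection{} The lower bounds of \cite{GK17} and \cite{Re20} come from twists of powers of CM varieties. We adapt their construction to a supersingular curve, so as to include the Frobenius.

\begin{lem}\label{lem:twist}
Let $G$ be a Frobenius stable subgroup of $\GL_g(\HH)$. There are a global field $K$ of characteristic $p$ and an abelian variety $A$ of dimension $g$ over $K$ with $[K_A:K]\geq|G|$.
\end{lem}

\begin{proof}
Let $E_0$ be an elliptic curve over $\F_p$ whose Frobenius satisfies $\pi^2=-p$. We identify the geometric endomorphism algebra of $E_0^g$ with $\mathrm M_g(\HH)$. The Frobenius automorphism of $\overline{\F}_p$ acts on it as conjugation by $\pi$. Let $x$ be as in Definition~\ref{def:stable}, and choose an even $s\geq 2$ with $x^s=\pi^s$. This power is central, so conjugation by $x$ defines a semidirect product $\widehat G=G\rtimes\Z/s\Z$.

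Embed $\widehat G$ in a symmetric group $\Sym_m$. Let $L$ be the compositum of $\F_{p^s}$ with an $\Sym_m$-extension of $\F_p(t)$ linearly disjoint from it. We view $\widehat G$ diagonally in $\Gal(L/\F_p(t))=\Sym_m\times\Z/s\Z$, and we let $K$ be its fixed field. An element $(\gamma,i)$ of $\Gal(L/K)=\widehat G$ then acts on $\mathrm M_g(\HH)$ as conjugation by $\pi^i$, and
\[
(\gamma,i)\longmapsto\gamma\,x^i\pi^{-i}
\]
is a $1$-cocycle. Galois descent is effective for abelian varieties up to isogeny \cite[Section~8]{Ri04}. We obtain $A$ over $K$, isogenous to $E_0^g$ over $L$, on whose endomorphisms $(\gamma,i)$ acts as conjugation by $\gamma x^i$.

So $\Gal(K_A/K)$ is the group generated by $G$ and $x$ in $\GL_g(\HH)/\Q^{\times}$. The image of $G$ has order at least $|G|/2$. It does not contain the image of $x$, because the eigenvalues of $x$ have absolute value $\sqrt p$. The lemma follows.
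\end{proof}

\begin{theo}\label{theo:field}
We have $d_p(g)\leq M_p(g)$ for all $p$ and $g$. Equality holds if $p\not\equiv1\bmod3$ and either $g\neq2$ or $p\leq5$. If $p\equiv1\bmod3$ and $g\geq9$, then $d_p(g)=6^{g-1}g!$. In both cases the maximum is reached over a global field.
\end{theo}

\begin{proof}
The absolute Galois group permutes the isotypic components of $A_{\overline K}$. For an orbit $O$, let $g_O$ be the sum of the dimensions of its members, and $\Gamma_O$ the group induced on the product of their endomorphism algebras. Then $\Gal(K_A/K)$ embeds in $\prod\Gamma_O$.

A supersingular component is alone in its orbit. For this orbit, Lemma~\ref{lem:supersingular} and Theorem~\ref{theo:aut} give $|\Gamma_O|\leq M_p(g_O)$. Any other orbit consists of $t$ components of the same dimension $a$. We apply Lemma~\ref{lem:notsupersingular} to each of them over its field of definition. Since $P(a)/6\leq M_p(a)/4$, Lemma~\ref{lem:numerical} gives
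\begin{equation}\label{eq:orbit}
|\Gamma_O|\leq t!\,\bigl(P(a)/6\bigr)^t\leq4^{-t}M_p(g_O).
\end{equation}
By Lemma~\ref{lem:numerical} again, $[K_A:K]\leq M_p(g)$. The cases of equality follow from Proposition~\ref{prop:examples} and Lemma~\ref{lem:twist}.

\medskip

Let now $p\equiv1\bmod3$ and $g\geq9$, so that $M_p(g)=P(g)=6^gg!$. We show that $[K_A:K]\leq M_p(g)/6$. If there are at least two orbits, this follows from the last assertion of Lemma~\ref{lem:numerical}. If there is one orbit and it is not supersingular, we use the first bound in \eqref{eq:orbit} for $t=1$ and the second for $t\geq2$. The curve $E$ with $j$-invariant $0$ is ordinary, so for supersingular $A$ we conclude by Lemma~\ref{lem:supersingular} and Theorem~\ref{theo:aut}~$(iii)$.

To reach this bound, note that all endomorphisms of $E$ are defined over $\F_p$. Choose a Galois extension $L/K$ of global fields of characteristic $p$ with group $G=\Aut E\wr\Sym_g$, and let $A$ be the corresponding twist of $E^g$. Then $\Gal(K_A/K)$ is the image of $G$ in $\mathrm{PGL}_g(\Q(\sqrt{-3}))$, which has order $6^{g-1}g!$.
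\end{proof}

\subsubsection{} We close with three illustrations of the results.

\begin{ex}
\leavevmode
\begin{itemize}
\item[$(i)$] For threefolds in characteristic zero the endomorphism field has degree at most $432$. Theorem~\ref{theo:field} gives $d_2(3)=82944$, $d_3(3)=12096$, $d_5(3)=1440$ and $d_{11}(3)=1296$. For $p=3$ the maximum comes from a twist of the Jacobian of the Fermat quartic.

\item[$(ii)$] The hypothesis $g\geq9$ in Theorem~\ref{theo:aut}~$(ii)$ cannot be lowered. In characteristic $5$ the curve $y^2=x^5-x$ has $240$ automorphisms. The fourth power of its Jacobian, with the product polarization, has $4!\cdot240^4$ automorphisms, which is more than $6^8\cdot8!$.

\item[$(iii)$] For $p\equiv\pm1\bmod5$, all the groups in Proposition~\ref{prop:examples} are complex reflection groups over $\Q(i)$ or $\Q(\sqrt{-3})$, so they also act on complex abelian varieties. By specialization, the last row of Definition~\ref{def:M} therefore gives the maximum in characteristic zero as well.
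\end{itemize}
\end{ex}

\end{document}
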